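\documentclass[a4paper,11pt,leqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\D}{\operatorname{div}}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\Dj}{\dot\Delta_j}
\allowdisplaybreaks

\title{\textsc{An Energy Proof of Critical Well-Posedness\\ for a 2D Euler-Chemotaxis System}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
D.~Cobb recently showed that a planar Euler-chemotaxis system with cubic damping is globally well-posed for data in critical Besov spaces and bounded vorticity. We give a short proof of the whole theorem, including its moduli of continuity.

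We subtract from the concentration the heat flow of its initial value. The remainder, the density and the vorticity then satisfy one energy inequality, which Gr\"onwall's lemma closes directly. The same splitting reduces stability to an $L^2$ bound on a source term. Paradifferential calculus, $L^p(L^q)$ maximal regularity and interpolation of Chemin-Lerner spaces are no longer needed.
\end{abstract}

{\footnotesize \textbf{Key words:} Chemotaxis, Euler Equations, Critical Spaces, Energy Method

\textbf{2020 Mathematics Subject Classification:} 35M31 (main), 35Q31, 35Q92, 76B03}

\section{Introduction}

This article gives a simplified proof of global well-posedness, at critical regularity, for the system
\begin{equation}\label{EC}
\begin{cases}
\partial_t u + (u\cdot\nabla)u + \nabla\pi = ng\\
\partial_t n - \Delta n + u\cdot\nabla n + n^3 - n + \D(n\nabla c) = 0\\
\partial_t c - \Delta c + u\cdot\nabla c \pm nc = 0\\
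\D u = 0
\end{cases}
\end{equation}
on $\R^2$. Here $n$ is the density of a population of micro-organisms, carried by an ideal fluid with velocity $u$ and pressure $\pi$. The organisms weigh on the fluid in the direction $g=(0,-1)$. They swim up the gradient of a chemical concentration $c$, which they consume (sign $+$) or produce (sign $-$). We treat both signs together, and write $\omega=\operatorname{curl}u$ for the vorticity.

\subsubsection*{AI Statement}

The proofs and the text of this article were produced by an AI system.

\subsection{Context on Chemotaxis-Fluid Couplings}

For a viscous fluid and no reproduction term, much of the theory of chemotaxis with consumption rests on a free energy: see Duan, Lorz and Markowich \cite{DLM}, Winkler \cite{Winkler}, and Zhang and Zheng \cite{ZZ}. For an ideal fluid, Na \cite{Na} constructed global smooth solutions when $\|c_0\|_{L^\infty}$ is small. Liu and Zhang obtained global solutions of a close variant of \eqref{EC} for data with $n_0\in H^1$, $c_0\in H^2$ and $u_0 \in B^1_{\infty,1}$. We know their work only through the account in \cite{Cobb}, and so cannot compare methods.

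Without chemotaxis and reproduction, \eqref{EC} becomes the inviscid Boussinesq system with thermal diffusion. Danchin and Paicu \cite{DP} extended Yudovich's theorem \cite{Yudovich} to that system, for initial temperatures in $L^2\cap B^{-1}_{\infty,1}$. The corresponding result for the full system \eqref{EC}, which allows rough and unbounded concentrations, is due to Cobb \cite{Cobb}. We know of no other proof of it.

\subsection{Main Result}

For $R>0$, let $B_R$ be the set of data $(n_0,c_0,u_0)$ such that $n_0,c_0\geq0$, $\D u_0=0$ and
\[
\|n_0\|_{L^1\cap L^2\cap\dot B^{-1}_{\infty,1}}+\|c_0\|_{L^2\cap\dot B^0_{\infty,2}}+\|u_0\|_{L^2}+\|\omega_0\|_{L^{6/5}\cap L^\infty}\leq R .
\]
The following statement is Theorem 1 of \cite{Cobb}.

\begin{thm}\label{t:main}
Fix either sign in \eqref{EC}, and let $R>0$ and $0<s<1$.
\begin{enumerate}[(i)]
\item Each datum in $B_R$ gives rise to exactly one global solution such that, for all $T>0$,
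\begin{equation}\label{B1}
\begin{split}
&n\in L^\infty_T(L^2)\cap L^2_T(\dot H^1)\cap L^1_T(\dot W^{1,\infty}),\\
&c\in L^\infty_T(L^2\cap\dot B^0_{\infty,2})\cap L^2_T(\dot H^1\cap\dot W^{1,\infty}),\\
&u\in L^\infty_T(L^2),\qquad \omega\in L^\infty_T(L^{6/5}\cap L^\infty).
\end{split}
\end{equation}
\item This solution satisfies $n,c\geq0$ and
\begin{equation}\label{B2}
\begin{split}
&n\in L^\infty_T(L^1)\cap L^3_T(L^3)\cap L^1_T(\dot W^{1,6/5}\cap\dot B^1_{\infty,1}),\\
&c\in L^2_T(\dot B^1_{\infty,1})\cap\widetilde{L^\infty_T}(\dot B^0_{\infty,2}).
\end{split}
\end{equation}
\item For all $T>0$, the map $(n_0,c_0,u_0)\mapsto(n,c,u)$ is continuous on $B_R$, from the topology of $\dot H^{-s}\times(L^2\cap\dot B^0_{2/s,2})\times L^2$ to that of
\[
\big(L^\infty_T(\dot H^{-s})\cap L^2_T(\dot H^{1-s})\big)\times\big(L^\infty_T(L^2)\cap L^2_T(\dot H^1\cap\dot B^1_{2/s,2})\big)\times L^\infty_T(L^2),
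\]
with the modulus given in Theorem \ref{t:stab}.
\item It is also continuous on $B_R$ from the topology of $(\dot H^{-s}\cap L^2)\times(L^2\cap\dot B^0_{\infty,2})\times L^2$ to that of
\[
\big(L^\infty_T(\dot H^{-s}\cap L^2)\cap L^2_T(\dot H^{1-s}\cap\dot H^1)\big)\times\big(L^\infty_T(L^2)\cap L^2_T(\dot H^1\cap\dot B^1_{\infty,1})\big)\times L^\infty_T(L^2),
\]
with the modulus given in Theorem \ref{t:crit}.
\end{enumerate}
\end{thm}

\begin{rmk}
The exponent $6/5$ plays no special part below. We prove that $\nabla n\in L^1_T(L^p)$ for all $1\leq p\leq\infty$, and we only use the vorticity through its norm in $L^2\cap L^\infty$. So $6/5$ may be replaced throughout by any exponent in $[1,2]$.
\end{rmk}

\subsection{Splitting of the Concentration and Sketch of Proof}

In \cite{Cobb}, the $L^2$ estimate for $n$ waits until $\nabla c\in L^2_T(L^\infty)$ is known. That bound is derived, by paraproducts and interpolation of Chemin-Lerner spaces, from $\omega\in L^\infty_T(L^{6/5})$, which itself comes from maximal regularity. We avoid this chain by closing the energy estimate first. Set
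\begin{equation}\label{split}
h=e^{t\Delta}c_0,\qquad w=c-h,\qquad f=u\cdot\nabla c\pm nc,
\end{equation}
so that
\begin{equation}\label{eqw}
(\partial_t-\Delta)w=-f,\qquad w(0)=0 .
\end{equation}
Although $c_0$ need not lie in $H^1$, the functional
\[
E=\|n\|_{L^2}^2+\|\nabla w\|_{L^2}^2+\|u\|_{L^2}^2+\|\omega\|_{L^2}^2
\]
is finite at time zero. It stays finite for three reasons. Firstly, the terms containing $\nabla h$ only require $\nabla h\in L^2(L^\infty)$, which follows from $c_0\in\dot B^0_{\infty,2}$. Secondly, the rest of the chemotactic term is $-\frac12\int n^2\Delta w$, and the dissipation $\int n^4+\int|\Delta w|^2$ absorbs it. Thirdly, the transport of $w$ costs $\|\nabla w\|_{L^2}^2\|\omega\|_{L^2}^2$. This looks quadratic in $E$, but its first factor is already integrable in time, by the $L^2$ estimate for $c$.

Once $E$ is bounded, $f$ lies in $L^2_T(L^2\cap L^4)$ by H\"older's inequality, and the Besov regularity of $c$ becomes a linear fact. That of $n$ takes one commutator estimate. For stability, we take as an unknown the $L^2_T(L^2)$ norm of the difference of two sources $f$. It controls all the norms of $c$ in (iii), and those in (iv) up to a logarithm.

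\medskip

Several ingredients are borrowed. Removing a rough part and estimating the energy of the remainder is a classical device for the Navier-Stokes equations \cite{Calderon,GP}. Playing a logistic damping against $\|\Delta c\|_{L^2}^2$ is usual in chemotaxis with regular data \cite{OTYM,TW}, and a viscous approximation is used in \cite{Na}. From \cite{Cobb} we keep the basic estimates, the reading of $\dot B^0_{\infty,2}$ through the heat flow, the absorption argument in $L^1_T(\dot B^1_{\infty,1})$ (see also \cite{DP}), the combination of an $\dot H^{-s}$ estimate with Yudovich's method, and the use of logarithmic interpolation for (iv). No result of \cite{Cobb} is assumed.

\subsubsection*{Summary of the Article}

The \textit{a priori} bounds are in Section \ref{s:global}. Section \ref{s:unique} proves stability and uniqueness, and Section \ref{s:exist} constructs the solutions, which completes points (i)--(iii). Point (iv) is Section \ref{s:crit}. The appendix lists the classical inequalities we use and proves two short linear propositions.

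\subsubsection*{Notation and Conventions}

\begin{itemize}
\item We write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$, and $L^q_T(X)$ for $L^q(0,T;X)$. Besov norms are defined in the appendix.
\item $A\lesssim B$ means $A\leq CB$, where $C$ may depend on $R$, $T$ and fixed exponents, and stays bounded when $T$ does. A function is \emph{controlled} in a space if its norm there is $\lesssim1$. The letter $m$ stands for a non-negative function of time, controlled in $L^1(0,T)$, which may change from line to line.
\item Solutions are meant in the sense of distributions on $[0,T[\,\times\R^2$, initial data included. The pressure is eliminated by the Leray projector $\mathbb P$.
\end{itemize}

\section{Global Estimates}\label{s:global}

With Section \ref{s:exist} in mind, we add a viscosity $0<\nu\leq1$. The \emph{viscous system} is \eqref{EC} with its first equation replaced by
\[
\partial_tu-\nu\Delta u+\mathbb P\D(u\otimes u)=\mathbb P(ng).
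\]
Its vorticity solves
\begin{equation}\label{vort}
\partial_t\omega+u\cdot\nabla\omega-\nu\Delta\omega=-\partial_1n .
\end{equation}
In this section, $(n,c,u)$ is a solution of the viscous system, with datum in $B_R$, which belongs to $C([0,T];H^k)$ for all $k$. No constant depends on $\nu$.

\begin{thm}\label{t:apriori}
We have $n,c\geq0$, and $(n,c,u)$ is controlled in all the spaces of \eqref{B1} and \eqref{B2}.
\end{thm}

This is the union of the three propositions below.

\subsection{Basic Estimates}

\begin{prop}\label{p:basic}
We have $n,c\geq0$. Moreover, $n$ is controlled in $L^\infty_T(L^1)\cap L^3_T(L^3)$, and $c$ in $L^\infty_T(L^2)\cap L^2_T(\dot H^1)\cap L^4_T(L^4)$.
\end{prop}

\begin{proof}
Each of $n$ and $c$ solves an equation $\partial_tz-\Delta z+\beta\cdot\nabla z=\alpha z$ with bounded $\alpha,\beta$. Testing with the negative part of $z$ and using Gr\"onwall's lemma gives $z\geq0$.

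The functions $n^3$, $n(u+\nabla c)$ and $\D(n(u+\nabla c))$ lie in $C([0,T];L^1)$. By Duhamel's formula for $e^{-t}n$, so does $n$, and we may integrate its equation:
\[
\ddt\int n+\int n^3=\int n .
\]
This gives the bounds on $n$. Since $n^2\leq n+n^3$, it also gives $\|n\|_2^2\leq m$. Next, by \eqref{GN},
\[
\frac12\ddt\|c\|_2^2+\|\nabla c\|_2^2\leq\|n\|_2\|c\|_4^2\leq\frac12\|\nabla c\|_2^2+C\|n\|_2^2\|c\|_2^2 .
\]
We conclude with Gr\"onwall's lemma and $\|c\|_4^4\lesssim\|c\|_2^2\|\nabla c\|_2^2$.
\end{proof}

\subsection{The Coupled Energy Estimate}

Recall the splitting \eqref{split}. By \eqref{Lq}, \eqref{heatE} and Proposition \ref{p:heat}(i),
\begin{equation}\label{h}
h\text{ is controlled in }L^\infty_T(L^q)\text{ for }2\leq q<\infty,\quad\text{and }\nabla h\text{ in }L^2_T(L^2\cap L^\infty).
\end{equation}

\begin{prop}\label{p:energy}
The density $n$ is controlled in $L^\infty_T(L^2)\cap L^2_T(H^1)$, the remainder $w$ in $L^\infty_T(H^1)\cap L^2_T(H^2)$, and the velocity $u$ in $L^\infty_T(H^1)$.
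\end{prop}

\begin{proof}
Set
\[
E=\|n\|_2^2+\|\nabla w\|_2^2+\|u\|_2^2+\|\omega\|_2^2,\qquad I=\|\nabla n\|_2^2+\|n\|_4^4+\|\Delta w\|_2^2 .
\]
Test the equations for $n$, $w$, $u$, $\omega$ with $n$, $-\Delta w$, $u$, $\omega$ respectively, and drop the viscous terms. As $\int n\nabla n\cdot\nabla w=-\frac12\int n^2\Delta w$, we find
\begin{align*}
\frac12E'+I\leq{}&\int\big(n^2+ng\cdot u-\omega\,\partial_1n\big)+\int\big(n\nabla n+u\,\Delta w\big)\cdot\nabla h\\
&-\frac12\int n^2\Delta w\pm\int nc\,\Delta w+\int(u\cdot\nabla w)\Delta w .
\end{align*}
The first two integrals are $\lesssim E+(1+\|\nabla h\|_\infty)E^{1/2}I^{1/2}$. The third term is at most $I/4$, and the fourth is at most $\|c\|_4I^{3/4}$. In the last one, we integrate by parts and use $\D u=0$, \eqref{BS} and \eqref{GN}:
\[
\int(u\cdot\nabla w)\Delta w=-\sum_{i}\int(\partial_iu\cdot\nabla w)\,\partial_iw\leq\|\omega\|_2\|\nabla w\|_4^2\lesssim\|\nabla w\|_2\,E^{1/2}I^{1/2}.
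\]
Young's inequality now yields
\begin{equation}\label{key}
E'+I\lesssim\big(1+\|\nabla h\|_\infty^2+\|\nabla w\|_2^2\big)E+\|c\|_4^4 .
\end{equation}
Since $\nabla w=\nabla c-\nabla h$, Proposition \ref{p:basic} and \eqref{h} show that the right-hand side is at most $m(E+1)$. Also $E(0)\lesssim1$, because $w(0)=0$. Hence $\sup E+\int_0^TI\lesssim1$. The remaining norm $\|w\|_2$ is at most $\|c\|_2+\|h\|_2$.
\end{proof}

\subsection{Besov and Vorticity Bounds}

\begin{prop}\label{p:besov}
The concentration $c$ is controlled in $L^2_T(\dot B^1_{\infty,1})\cap\widetilde{L^\infty_T}(\dot B^0_{\infty,2})$, the density $n$ in $L^1_T(\dot B^1_{\infty,1}\cap\dot W^{1,p})$ for $1\leq p\leq\infty$, and $\omega$ in $L^\infty_T(L^{6/5}\cap L^\infty)$.
\end{prop}

\begin{proof}
\textbf{STEP 1: Concentration.} Let $2\leq q<\infty$. By Proposition \ref{p:energy}, \eqref{h} and the embedding $H^1\subset L^q$, the functions $u$ and $c$ are controlled in $L^\infty_T(L^q)$, while $\nabla c$ and $n$ are controlled in $L^2_T(L^q)$. Taking $q=4$ and $q=8$, we see that $f$ is controlled in $L^2_T(L^2\cap L^4)$. Apply Proposition \ref{p:heat}(i) to $h$ and Proposition \ref{p:heat}(ii) to $w$.

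\medskip

\textbf{STEP 2: Density.} Write $(\partial_t-\Delta)n=G-\D(n\nabla c)$, where $G=n-n^3-u\cdot\nabla n$. Proposition \ref{p:heat}(iii) gives
\begin{equation}\label{dyadn}
2^j\|\Dj n\|_{L^1_T(L^p)}\lesssim2^{-j}\|\Dj n_0\|_p+2^{-j}\|\Dj G\|_{L^1_T(L^p)}+\|\Dj(n\nabla c)\|_{L^1_T(L^p)} .
\end{equation}
We first take $p=\infty$. By Proposition \ref{p:prod}(ii)--(iii) and \eqref{GN},
\begin{align*}
\|n-n^3\|_{\dot B^{-1}_{\infty,1}}&\lesssim\|n\|_1^{1/3}\|n\|_4^{2/3}+\|n\|_3\|n\|_{12}^2\lesssim\|n\|_1+\|n\|_{H^1}+\|n\|_2\|\nabla n\|_2^2,\\
\|u\cdot\nabla n\|_{\dot B^{-1}_{\infty,1}}&\lesssim\big(\|u\|_2\|\nabla n\|_2\big)^{1/3}\big(\|u\|_4\|\nabla n\|_\infty\big)^{2/3},\\
\|n\nabla c\|_{\dot B^0_{\infty,1}}&\lesssim\|n\|_2^{1/2}\|\nabla n\|_\infty^{1/2}\|c\|_{\dot B^1_{\infty,1}} .
\end{align*}
The quantity $Y=\|n\|_{L^1_T(\dot B^1_{\infty,1})}$ is finite by smoothness, and $\|\nabla n\|_{L^1_T(L^\infty)}\lesssim Y$. Summing \eqref{dyadn} over $j\in\Z$ and using H\"older's inequality in time, we get $Y\lesssim1+Y^{2/3}+Y^{1/2}$. Thus $Y\lesssim1$.

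We then take $p=1$. The function $G$ is controlled in $L^1_T(L^1)$, and Proposition \ref{p:prod}(i) gives
\[
\sum_{j\geq0}\|\Dj(n\nabla c)\|_1\lesssim\|n\|_1\|c\|_{\dot B^1_{\infty,1}}+\|\nabla n\|_2\|\nabla c\|_2\leq m .
\]
So the sum of \eqref{dyadn} over $j\geq0$ is $\lesssim1$. For $j<0$, the left-hand side of \eqref{dyadn} is $\lesssim2^j$ by Proposition \ref{p:basic}. Hence $\nabla n$ is controlled in $L^1_T(L^1)$, and therefore in every $L^1_T(L^p)$.

\medskip

\textbf{STEP 3: Vorticity.} Since $u$ is smooth, bounded and divergence-free, the transport-diffusion equation \eqref{vort} gives $\|\omega(t)\|_p\leq\|\omega_0\|_p+\|\nabla n\|_{L^1_T(L^p)}$ for $p=6/5$ and $p=\infty$.
\end{proof}

\section{Uniqueness of Solutions}\label{s:unique}

Let $(n_i,c_i,u_i)$, $i=1,2$, be two solutions of \eqref{EC} in the class \eqref{B1}, with data in $B_R$. We assume neither \eqref{B2} nor any sign. In this section and in Section \ref{s:crit}, constants may also depend on a bound for the norms in \eqref{B1}. For any quantity $z$ we write $\delta z=z_2-z_1$. Given $0<s<1$, we set
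\[
D=\|\delta n_0\|_{\dot H^{-s}}+\|\delta c_0\|_2+\|\delta c_0\|_{\dot B^0_{2/s,2}}+\|\delta u_0\|_2 .
\]
Note that $D\lesssim1$, by \eqref{Sob} and \eqref{Lq}.

\begin{thm}\label{t:stab}
There is a constant $K>0$ such that
\begin{multline*}
\|\delta n\|_{L^\infty_T(\dot H^{-s})\cap L^2_T(\dot H^{1-s})}+\|\delta c\|_{L^\infty_T(L^2)\cap L^2_T(\dot H^1\cap\dot B^1_{2/s,1})}\\
+\|\delta u\|_{L^\infty_T(L^2)}+\|\delta f\|_{L^2_T(L^2)}\lesssim D^{e^{-KT}} .
\end{multline*}
In particular, a solution in the class \eqref{B1} is determined by its initial datum.
\end{thm}

We first check that energy identities are available. Let $v=u+\nabla c$. From \eqref{B1}, \eqref{GN}, \eqref{Lq} and \eqref{BS}, both solutions are controlled as follows, for $2\leq q<\infty$:
\begin{equation}\label{class}
\begin{gathered}
n\in L^4_T(L^4),\qquad n,\ \nabla c,\ v\in L^2_T(L^2\cap L^\infty),\qquad u\in L^\infty_T(H^1\cap L^\infty),\\
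c\in L^\infty_T(L^q),\qquad f\in L^2_T(L^q).
\end{gathered}
\end{equation}
In particular $\partial_tu\in L^\infty_T(L^2)$. For $0\leq\sigma<1$, inequality \eqref{Sob} controls $n_0$ in $\dot H^{-\sigma}$, the flux $nv$ in $L^2_T(\dot H^{-\sigma})$, and $n^3=n^2\cdot n$ in $L^1_T(\dot H^{-\sigma})$. We may thus apply \eqref{heatE} to $e^{-t}n$. It follows that $n_1$ and $n_2$ are controlled in $L^\infty_T(\dot H^{-\sigma})\cap L^2_T(\dot H^{1-\sigma})$, and that $\delta n$ satisfies the $\dot H^{-\sigma}$ energy identity.

The next estimate will be used here with $\sigma=s$, and in Section \ref{s:crit} with $\sigma=0$ (so $2/\sigma=\infty$).

\begin{prop}\label{p:dn}
For $0\leq\sigma<1$ and $t\leq T$,
\[
\|\delta n(t)\|_{\dot H^{-\sigma}}^2+\int_0^t\|\delta n\|_{\dot H^{1-\sigma}}^2\lesssim\|\delta n_0\|_{\dot H^{-\sigma}}^2+\int_0^t\Big(m\|\delta u\|_2^2+\|\nabla\delta c\|_{2/\sigma}^2\Big).
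\]
\end{prop}

\begin{proof}
Let $a=\|\delta n\|_{\dot H^{-\sigma}}$, $b=\|\delta n\|_{\dot H^{1-\sigma}}$ and $Q=n_1^2+n_1n_2+n_2^2\geq0$. Testing the equation for $\delta n$ with $\phi=(-\Delta)^{-\sigma}\delta n$ gives
\[
\frac12(a^2)'+b^2=a^2+\int\delta n\,v_1\cdot\nabla\phi+\int n_2(\delta u+\nabla\delta c)\cdot\nabla\phi-\int Q\,\delta n\,\phi .
\]
By H\"older's inequality in Fourier variables, $\|\delta n\|_2\leq a^{1-\sigma}b^\sigma$ and $\|\nabla\phi\|_2\leq a^\sigma b^{1-\sigma}$. So the first integral is at most $\|v_1\|_\infty ab$. Since $\|\nabla\phi\|_{\dot H^\sigma}=b$, inequality \eqref{Sob} bounds the second by
\[
Cb\,\big(\|n_2\|_{2/\sigma}\|\delta u\|_2+\|n_2\|_2\|\nabla\delta c\|_{2/\sigma}\big).
\]
The last term is non-positive if $\sigma=0$. If $\sigma>0$, we use $\|\phi\|_{\dot H^\sigma}=a$ and \eqref{Sob} to bound it by $Ca\|Q\|_2\|\delta n\|_{2/\sigma}\lesssim\|Q\|_2\,ab$. By \eqref{class} and Young's inequality,
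\[
(a^2)'+b^2\leq m\big(a^2+\|\delta u\|_2^2\big)+C\|\nabla\delta c\|_{2/\sigma}^2,
\]
and Gr\"onwall's lemma concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stab}]
Keep the notation $a,b$ with $\sigma=s$, and set
\[
\Phi(t)=D^2+\int_0^t\|\delta f\|_2^2,\qquad Z(t)=\Phi(t)+\|\delta u(t)\|_2^2+a(t)^2+\int_0^tb^2 .
\]
We have seen that $Z\lesssim1$, so we can fix a constant $M\geq1$ with $e^2Z\leq M$ on $[0,T]$.

\medskip

\textbf{STEP 1: The source controls $\delta c$ and $\delta n$.} By \eqref{eqw} and \eqref{heatE}, the square of the norm of $\delta w$ in $L^\infty_t(H^1)\cap L^2_t(H^2)$ is $\lesssim\Phi(t)$. Moreover $H^2\subset\dot B^{2-s}_{2,1}\subset\dot B^1_{2/s,1}$, by \eqref{Bern}. Adding $\delta h=e^{t\Delta}\delta c_0$, which is handled by \eqref{heatE} and Proposition \ref{p:heat}(i), we get
\begin{equation}\label{dc}
\|\delta c(t)\|_2^2+\|\nabla\delta w(t)\|_2^2+\int_0^t\Big(\|\nabla\delta c\|_2^2+\|\delta c\|_{\dot B^1_{2/s,1}}^2\Big)\lesssim\Phi(t).
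\end{equation}
Proposition \ref{p:dn} then provides a constant $C_0$ such that
\begin{equation}\label{Z1}
Z(t)\leq C_0\big(\Phi(t)+\|\delta u(t)\|_2^2\big)+\int_0^tmZ .
\end{equation}

\textbf{STEP 2: The source.} We have $\delta f=\delta u\cdot\nabla c_2+u_1\cdot\nabla\delta c\pm(n_1\delta c+c_2\delta n)$, so that
\begin{multline*}
\|\delta f\|_2\leq\|\nabla c_2\|_\infty\|\delta u\|_2+\|u_1\|_\infty\big(\|\nabla\delta h\|_2+\|\nabla\delta w\|_2\big)\\
+\|n_1\|_\infty\|\delta c\|_2+\|c_2\|_{4/(1-s)}\|\delta n\|_{4/(1+s)} .
\end{multline*}
By \eqref{Sob}, $\|\delta n\|_{4/(1+s)}\lesssim\|\delta n\|_{\dot H^{(1-s)/2}}\leq a^{(1-s)/2}b^{(1+s)/2}$. We square and integrate, using \eqref{class}, \eqref{dc} and $\|\nabla\delta h\|_{L^2_T(L^2)}\leq D$. For every $\epsilon>0$, this gives
\begin{equation}\label{Z2}
\Phi(t)\leq CD^2+\epsilon\int_0^tb^2+C(\epsilon)\int_0^tmZ .
\end{equation}

\textbf{STEP 3: Yudovich's argument.} For $2\leq q<\infty$, the $L^2$ estimate for $\delta u$ reads
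\[
\frac12\ddt\|\delta u\|_2^2\leq\int|\nabla u_2||\delta u|^2+\|\delta n\|_2\|\delta u\|_2\leq\|\nabla u_2\|_q\|\delta u\|_\infty^{2/q}\|\delta u\|_2^{2-2/q}+(a+b)\|\delta u\|_2 .
\]
By \eqref{BS} and \eqref{class}, the first product is at most $CqZ^{1-1/q}$, with $C$ independent of $q$. It vanishes if $Z(t)=0$. Otherwise we choose $q=\log(M/Z(t))\geq2$, for which $Z^{-1/q}\leq e$. Therefore
\begin{equation}\label{Z3}
\|\delta u(t)\|_2^2\leq D^2+\epsilon\int_0^tb^2+C(\epsilon)\int_0^tZ\log\frac MZ .
\end{equation}

\textbf{STEP 4: Conclusion.} Insert \eqref{Z2} and \eqref{Z3} in \eqref{Z1}, with $\epsilon=1/(4C_0)$. As $\int_0^tb^2\leq Z(t)$, we obtain
\[
Z(t)\leq CD^2+\int_0^tm\,Z\log\frac MZ .
\]
Osgood's lemma \eqref{Osg} gives $Z\lesssim D^{2e^{-KT}}$, where $KT$ is a bound for $\int_0^Tm$. Together with \eqref{dc}, this is the claim.
\end{proof}

\section{Existence of Solutions}\label{s:exist}

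\begin{prop}\label{p:exist}
For each datum in $B_R$, system \eqref{EC} has a global solution with $n,c\geq0$, whose norms in \eqref{B1} and \eqref{B2} are bounded in terms of $R$ and $T$ only.
\end{prop}

\begin{proof}
\textbf{STEP 1: Viscous solutions.} We solve the viscous system for $U=(n,c,u)$ with the datum $e^{\nu\Delta}(n_0,c_0,u_0)$, which belongs to $B_R$ and to every $H^k$. Let $\mc H^k=H^k\times H^{k+1}\times H^k$, with divergence-free third component. The system has the form $\partial_tU-\mc LU=\mc N(U)$, where $\mc L=\operatorname{diag}(\Delta,\Delta,\nu\Delta)$. For $k\geq2$, the space $H^k$ is an algebra, so $\mc N:\mc H^k\to\mc H^{k-1}$ is Lipschitz on bounded sets. For $t\leq1$, the operator $e^{t\mc L}:\mc H^{k-1}\to\mc H^k$ has norm at most $C(\nu)t^{-1/2}$. Picard iteration thus gives a unique maximal solution in $C([0,T_k[\,;\mc H^k)$, whose norm blows up if $T_k<\infty$.

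Let $\Lambda=1+\|(n,c,\nabla c,u)\|_\infty$. By the product law \eqref{tame}, $\|n^3\|_{H^k}\lesssim\Lambda^2\|U\|_{\mc H^k}$, and the other terms of $\mc N(U)$ have $\mc H^{k-1}$ norm $\lesssim\Lambda\|U\|_{\mc H^k}$. The energy identity and Young's inequality give
\begin{equation}\label{cont}
\ddt\|U\|_{\mc H^k}^2\leq C(k,\nu)\,\Lambda^2\,\|U\|_{\mc H^k}^2 .
\end{equation}
As $\Lambda\lesssim1+\|U\|_{\mc H^2}$, all the $T_k$ are equal to $T_2$, and Theorem \ref{t:apriori} applies for each $T<T_2$. If $T_2$ were finite, that theorem, \eqref{GN} and \eqref{BS} would give $\Lambda\in L^2(0,T_2)$, and \eqref{cont} would exclude blow-up. So the solution, which we now call $U^\nu$, is global.

\medskip

\textbf{STEP 2: The limit $\nu\to0$.} By Theorem \ref{t:apriori}, $U^\nu$ is bounded in $L^2_T(H^1)\cap L^4_T(L^4)$ and satisfies \eqref{class} uniformly. Since $L^{4/3}\subset H^{-1}$, the equations bound $\partial_tU^\nu$ in $L^{4/3}_T(H^{-1})$. By the Aubin-Lions lemma \cite[Corollary 4]{Simon}, such a family is relatively compact in $L^2([0,T]\times B)$ for each ball $B$. A diagonal subsequence therefore converges to some $U$, weakly in $L^2_T(H^1)$ and, thanks to the $L^4$ bound, strongly in $L^3([0,T]\times B)$, for all $T$ and $B$.

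This suffices to pass to the limit in $nu$, $n\nabla c$, $n^3$, $cu$ and $nc$ as distributions, and in $u\otimes u$ weakly in $L^2_T(L^2)$. The data converge in $L^2$, so $U$ solves \eqref{EC} with the required datum. Finally, the signs and bounds of Theorem \ref{t:apriori} define a convex subset of $L^2_T(H^1)$. It is closed by Fatou's lemma, hence weakly closed, and so it contains $U$.
\end{proof}

Since $\dot B^1_{2/s,1}\subset\dot B^1_{2/s,2}$, Proposition \ref{p:exist} and Theorem \ref{t:stab} prove points (i), (ii) and (iii) of Theorem \ref{t:main}, with constants that are uniform on $B_R$.

\section{Flow Map Continuity in Critical Spaces}\label{s:crit}

\begin{thm}\label{t:crit}
In the setting of Theorem \ref{t:stab}, let $F(r)=r\log(1+K/r)$. Then
\begin{multline*}
\|\delta n\|_{L^\infty_T(L^2)\cap L^2_T(\dot H^1)}+\|\delta c\|_{L^2_T(\dot B^1_{\infty,1})\cap\widetilde{L^\infty_T}(\dot B^0_{\infty,2})}\\
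\lesssim\|\delta n_0\|_2+\|\delta c_0\|_{\dot B^0_{\infty,2}}+F\big(D^{e^{-KT}}\big).
\end{multline*}
\end{thm}

\begin{proof}
Let $r=D^{e^{-KT}}\lesssim1$. We have $\|\delta f\|_{L^2_T(L^2)}\lesssim r$ by Theorem \ref{t:stab}, and $\|\delta f\|_{L^2_T(L^4)}\lesssim1$ by \eqref{class}. In the norm required for $\delta c$, Proposition \ref{p:heat}(ii) bounds $\delta w$ by $Cr\log(2+1/r)\lesssim F(r)$, and Proposition \ref{p:heat}(i) bounds $\delta h$ by $C\|\delta c_0\|_{\dot B^0_{\infty,2}}$. This proves the estimate for $\delta c$, and hence for $\|\nabla\delta c\|_{L^2_T(L^\infty)}$. As $\|\delta u\|_{L^\infty_T(L^2)}\lesssim r\lesssim F(r)$, Proposition \ref{p:dn} with $\sigma=0$ gives the estimate for $\delta n$.
\end{proof}

By \eqref{Lq}, $D$ is dominated by the distance between the data in the topology of point (iv). This completes the proof of Theorem \ref{t:main}. The bound in \cite{Cobb} is stated for the squared norm of $\delta n$. It follows by squaring ours, since each term on the right is $\lesssim1$.

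\appendix

\section{Appendix: Tools from Harmonic Analysis}

\subsection{Classical Inequalities}

Let $(\Dj)_{j\in\Z}$ be the homogeneous Littlewood-Paley blocks. They are convolutions with $\psi_j=4^j\psi(2^j\cdot)$, where $\psi$ is a Schwartz function with spectrum in an annulus, so they are uniformly bounded on each $L^p$. We set
\[
\|z\|_{\dot B^\sigma_{p,r}}=\big\|\big(2^{j\sigma}\|\Dj z\|_p\big)_j\big\|_{\ell^r},\qquad\|z\|_{\widetilde{L^\infty_T}(\dot B^0_{p,2})}=\big\|\big(\|\Dj z\|_{L^\infty_T(L^p)}\big)_j\big\|_{\ell^2}.
\]
The second norm dominates that of $L^\infty_T(\dot B^0_{p,2})$. We only use Besov norms of $L^2$ functions. For these, $z=\sum_j\Dj z$, so $\|z\|_p\leq\|z\|_{\dot B^0_{p,1}}$ and no polynomial ambiguity arises.

The following facts are standard; our general reference is \cite{BCD}.

\begin{itemize}
\item \emph{Bernstein inequalities and heat decay} \cite[Lemmas 2.1 and 2.4]{BCD}. There is $\kappa>0$ such that, for $1\leq p\leq q\leq\infty$,
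\begin{equation}\label{Bern}
\begin{gathered}
\|\Dj z\|_q\lesssim4^{j(\frac1p-\frac1q)}\|\Dj z\|_p,\qquad\|\nabla\Dj z\|_p\approx2^j\|\Dj z\|_p,\\
\|e^{t\Delta}\Dj z\|_p\lesssim e^{-\kappa4^jt}\|\Dj z\|_p .
\end{gathered}
\end{equation}

\item \emph{Gagliardo-Nirenberg inequalities and product law.} For $2\leq q<\infty$ and integers $k\geq1$,
\begin{gather}
\|z\|_q\lesssim\|z\|_2^{2/q}\|\nabla z\|_2^{1-2/q},\qquad\|z\|_\infty^2\lesssim\|z\|_2\|\nabla z\|_\infty,\label{GN}\\
\|yz\|_{H^k}\lesssim\|y\|_\infty\|z\|_{H^k}+\|z\|_\infty\|y\|_{H^k}.\label{tame}
\end{gather}

\item \emph{Sobolev embeddings.} For $0\leq\sigma<1$,
\begin{equation}\label{Sob}
\dot H^\sigma\subset L^{2/(1-\sigma)},\qquad L^{2/(1+\sigma)}\subset\dot H^{-\sigma},\qquad\text{hence}\quad\|yz\|_{\dot H^{-\sigma}}\lesssim\|y\|_2\|z\|_{2/\sigma}.
\end{equation}

\item \emph{A Besov embedding} \cite[Theorem 2.40]{BCD}. For $2\leq q<\infty$,
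\begin{equation}\label{Lq}
\|z\|_q\lesssim\|z\|_{\dot B^0_{q,2}}\lesssim\|z\|_2+\|z\|_{\dot B^0_{\infty,2}} .
\end{equation}
The second inequality is just $\|\Dj z\|_q\leq\|\Dj z\|_2+\|\Dj z\|_\infty$.

\item \emph{Biot-Savart bounds} (see for instance \cite[Section 1]{DP}). If $u\in L^2$ is divergence-free and $2\leq q<\infty$, then, with an absolute constant $C$,
\begin{equation}\label{BS}
\|\nabla u\|_2=\|\omega\|_2,\qquad\|\nabla u\|_q\leq Cq\|\omega\|_q,\qquad\|u\|_\infty^2\leq C\|u\|_2\|\omega\|_\infty .
\end{equation}

\item \emph{Energy estimate for the heat equation.} If $z\in L^\infty_T(L^2)$ solves $(\partial_t-\Delta)z=y_1+y_2$ with datum $z_0$, and $\sigma\in\R$, then
\begin{equation}\label{heatE}
\|z\|_{L^\infty_T(\dot H^\sigma)\cap L^2_T(\dot H^{\sigma+1})}\lesssim\|z_0\|_{\dot H^\sigma}+\|y_1\|_{L^1_T(\dot H^\sigma)}+\|y_2\|_{L^2_T(\dot H^{\sigma-1})} .
\end{equation}
When the right-hand side is finite, $z$ satisfies the $\dot H^\sigma$ energy identity.

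\item \emph{Osgood's lemma} \cite[Lemma 3.4]{BCD}. Let $Z:[0,T]\to[0,M/e]$ be measurable, $\eta\geq0$, and $m\geq0$ with $\int_0^Tm\leq L$. Then
\begin{equation}\label{Osg}
Z(t)\leq\eta+\int_0^tm\,Z\log\frac MZ\ \text{ on }[0,T]\quad\Longrightarrow\quad Z\leq M(\eta/M)^{e^{-L}} .
\end{equation}
\end{itemize}

\subsection{Dyadic Estimates for the Heat Equation}

The $L^2_T(\dot B^1_{p,1})$ bound in point (i) is a case of a result of Ars\'enio and Houamed \cite{AH}, and point (iii) is Chemin's classical estimate (see \cite[Corollary 2.5]{BCD}). We include the proofs.

\begin{prop}\label{p:heat}
Let $1\leq p\leq\infty$ and $z(t)=e^{t\Delta}z_0+\int_0^te^{(t-\tau)\Delta}y(\tau)\,{\rm d}\tau$.
\begin{enumerate}[(i)]
\item If $y=0$, then $\|z\|_{L^2_T(\dot B^1_{p,1})}+\|z\|_{\widetilde{L^\infty_T}(\dot B^0_{p,2})}\lesssim\|z_0\|_{\dot B^0_{p,2}}$.
\item If $z_0=0$, $\|y\|_{L^2_T(L^2)}\leq A$ and $\|y\|_{L^2_T(L^4)}\leq B$, then
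\[
\|z\|_{L^2_T(\dot B^1_{\infty,1})}+\|z\|_{\widetilde{L^\infty_T}(\dot B^0_{\infty,2})}\lesssim A\log(2+B/A).
\]
\item In general, $4^j\|\Dj z\|_{L^1_T(L^p)}\lesssim\|\Dj z_0\|_p+\|\Dj y\|_{L^1_T(L^p)}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\alpha_j=\|\Dj z_0\|_p$. By \eqref{Bern},
\begin{equation}\label{duh}
\|\Dj z(t)\|_p\lesssim e^{-\kappa4^jt}\alpha_j+\int_0^te^{-\kappa4^j(t-\tau)}\|\Dj y(\tau)\|_p\,{\rm d}\tau .
\end{equation}
Integration in time gives (iii). In (i), the second norm is bounded directly by \eqref{duh}, and the first by
\[
\int_0^\infty\Big(\sum_j2^je^{-\kappa4^jt}\alpha_j\Big)^2{\rm d}t=\sum_{j,k}\frac{2^{j+k}\alpha_j\alpha_k}{\kappa(4^j+4^k)}\lesssim\sum_{j,k}2^{-|j-k|}\alpha_j\alpha_k\lesssim\sum_j\alpha_j^2 .
\]
For (ii), Young's convolution inequality on $[0,T]$ in \eqref{duh}, followed by \eqref{Bern}, gives
\[
2^j\|\Dj z\|_{L^2_T(L^\infty)}+\|\Dj z\|_{L^\infty_T(L^\infty)}\lesssim\min(1,2^{-j})\|\Dj y\|_{L^2_T(L^\infty)}\lesssim\min\big(2^jA,\,A,\,2^{-j/2}B\big).
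\]
The sum over $j$ dominates both norms. It is $\lesssim JA+2^{-J/2}B$ for every integer $J\geq1$, and we take $J=\lceil2\log_2(2+B/A)\rceil$.
\end{proof}

\subsection{Product and Interpolation Inequalities}

Point (i) below is the usual commutator estimate \cite[Lemma 2.97]{BCD}. Point (ii) replaces the Bony decomposition of the chemotactic term in \cite{Cobb}.

\begin{prop}\label{p:prod}
Let $y,z$ belong to every $H^k$, and let $1\leq p\leq\infty$. Then
\begin{enumerate}[(i)]
\item $\|\Dj(yz)\|_p\lesssim\|y\|_p\|\Dj z\|_\infty+2^{-j}\|\nabla y\|_{2p}\|z\|_{2p}$,
\item $\|yz\|_{\dot B^0_{\infty,1}}\lesssim\|y\|_2^{1/2}\|\nabla y\|_\infty^{1/2}\|z\|_{\dot B^0_{\infty,1}}$,
\item $\|z\|_{\dot B^{-1}_{\infty,1}}\lesssim\|z\|_1^{1/3}\|z\|_4^{2/3}$.
\end{enumerate}
\end{prop}

\begin{proof}
Point (i) follows from the identity
\[
\Dj(yz)(x)-y(x)\Dj z(x)=\int\psi_j(x')\big(y(x-x')-y(x)\big)z(x-x')\,{\rm d}x',
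\]
since $\|y(\cdot-x')-y\|_{2p}\leq|x'|\,\|\nabla y\|_{2p}$ and $\int|x'||\psi_j(x')|\,{\rm d}x'\lesssim2^{-j}$.

For (ii), let $J\in\Z$. We use $\|\Dj(yz)\|_\infty\lesssim2^j\|y\|_2\|z\|_\infty$ when $j\leq J$, and point (i) with $p=\infty$ when $j>J$. This gives
\[
\|yz\|_{\dot B^0_{\infty,1}}\lesssim\big(2^J\|y\|_2+\|y\|_\infty+2^{-J}\|\nabla y\|_\infty\big)\|z\|_{\dot B^0_{\infty,1}} .
\]
Choose $4^J\approx\|\nabla y\|_\infty/\|y\|_2$, and bound $\|y\|_\infty$ by \eqref{GN}.

For (iii), \eqref{Bern} gives $2^{-j}\|\Dj z\|_\infty\lesssim\min(2^j\|z\|_1,2^{-j/2}\|z\|_4)$. Sum the two geometric series on either side of $2^{3j/2}\approx\|z\|_4/\|z\|_1$.
\end{proof}

\end{document}
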